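\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dimdm}{\ensuremath{\mathrm{dim}_{\mathrm{DM}}}}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Complexity of the Dushnik-Miller dimension of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
By Schnyder's theorem, testing whether a graph has Dushnik-Miller
dimension at most three amounts to testing planarity. Trotter asked in
1991 whether the problem becomes NP-complete when three is replaced by
a fixed integer $k\ge 4$. We prove that it does, for every such $k$.
We also give a reduction from $d$-to-$1$ games. Combined with the
recently announced proof of the $2$-to-$1$ Games Conjecture, it shows
that for every $k\ge 4$ it is NP-hard to distinguish graphs of
dimension at most four from graphs of dimension greater than $k$.
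Similar gaps follow for posets, for boxicity, and for tilings with axis
parallel boxes.
\end{abstract}

\section{Introduction}

The Dushnik-Miller dimension of a graph is the order dimension of the
poset formed by its vertices and edges under inclusion.
W.~Schnyder~\cite{S89} discovered that a graph is planar exactly when
this dimension is at most three, and much work has gone into finding a
counterpart of his theorem in higher dimensions. M.C.~Francis and
D.~Gon\c{c}alves~\cite{FG} proved that proper tilings of
$\mathbb{R}^r$ with boxes induce complexes of dimension at most $r+1$,
and they conjectured a partial converse. D.~Gon\c{c}alves and
L.~Isenmann~\cite{GI} refuted a proposed description of dimension four
by TD-Delaunay complexes. Graphs of dimension at most four form a rich
class. It contains $K_{12}$~\cite{HM}, all $4$-colorable
graphs~\cite{S89}, and graphs of arbitrarily large chromatic number
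(see~\cite{TW}).

A counterpart as effective as Schnyder's theorem would provide a
recognition algorithm. In 1991, W.T.~Trotter~\cite{T91} asked whether,
for fixed $k\ge 4$, it is NP-complete to decide if a graph has
dimension at most $k$ (see also Problem~(a) in~\cite{FMP}). For general
posets of height two, NP-completeness is due to
M.~Yannakakis~\cite{Y82} when $k\ge 4$, and to S.~Felsner,
I.~Musta\c{t}\u{a} and M.~Pergel~\cite{FMP} when $k=3$. The dimension
of $n$-element posets is also hard to approximate within
$n^{1-\epsilon}$~\cite{CLN}. These results do not apply to graphs,
whose dimension is $O(\log\log n)$, and to our knowledge Trotter's
question was open for every $k\ge 4$.

Our main result answers it: \emph{for every fixed $k\ge 4$, deciding
whether a graph has Dushnik-Miller dimension at most $k$ is
NP-complete} (Theorem~\ref{thm:main}). So, unless
$\mathrm{NP}=\mathrm{coNP}$, no dimension beyond three is characterized
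by obstructions that can be checked in polynomial time. The only
external result in the proof is the NP-completeness of hypergraph
$2$-coloring. We start from the idea of S.~Ho\c{s}ten and
W.D.~Morris~\cite{HM} that the vertices of a clique occupy distinct
maximal intersecting families of subsets of $\{1,\ldots,k\}$. We use a
clique that leaves only four of these families free, and we show that
the rest of the graph is then forced to behave like a Hasse diagram.

Our second result concerns approximation. For all $d$ and $k$, we
reduce $d$-to-$1$ games to the problem of distinguishing $2d$-colorable
graphs from graphs of dimension greater than $k$
(Theorem~\ref{thm:gap}). The hardness of these games was conjectured by
S.~Khot~\cite{Khot}, and proofs appeared in two preprints of 2026, for
$d=4$~\cite{FMW} and for $d=2$~\cite{OAI}. With the latter, \emph{it is
NP-hard to distinguish dimension at most four from dimension greater
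than any given constant}. By Schnyder's theorem, four cannot be lowered
unless $\mathrm{P}=\mathrm{NP}$. With the former alone we get the same
statement with five in place of four. The graphs in this reduction are
essentially those that I.~Dinur, E.~Mossel and O.~Regev~\cite{DMR}, and
V.~Guruswami and S.~Sandeep~\cite{GS}, designed for coloring. Our
contribution is the lower bound on their dimension, which does not
follow from a lower bound on their chromatic number.

Section~\ref{sec:real} and Section~\ref{sec:types} contain the tools
common to both results. Section~\ref{sec:cover} deals with Hasse
diagrams, and Trotter's question is settled in Section~\ref{sec:npc}.
Section~\ref{sec:gap} is devoted to approximation and to its
consequences for boxes. We end with a few questions.

\section{Realizers}\label{sec:real}

Graphs are finite and simple. We write $[k]=\{1,\ldots,k\}$, and
$\overline{A}=[k]\setminus A$ for $A\subseteq[k]$. Given linear orders
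$<_1,\ldots,<_k$ on a set and two distinct elements $x,y$, let
$$S(x,y)=\{i\in[k]\ :\ y<_i x\}.$$
Thus $S(y,x)=\overline{S(x,y)}$. A family of sets is
\emph{intersecting} if its members are non-empty and pairwise
intersect.

\begin{definition}
Linear orders $<_1,\ldots,<_k$ on the vertices of a graph $G$ form a
\emph{realizer} of $G$ if $S(w,x)\neq\emptyset$ for all distinct
vertices $w,x$, and $S(w,x)\cap S(w,y)\neq\emptyset$ for every edge
$xy$ and every vertex $w\notin\{x,y\}$. The \emph{Dushnik-Miller
dimension} $\dimdm(G)$ is the least number of orders in a realizer.
\end{definition}

We will often use the definition in the following equivalent form.
\begin{itemize}
\item[($*$)] For every vertex $w$ and every clique $K$ not containing
$w$, the family $\{S(w,x) : x\in K\}$ is intersecting.
\end{itemize}
As orders may be repeated, $\dimdm(G)\le k$ if and only if $G$ has a
realizer with exactly $k$ orders.

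This is the definition of~\cite{FG}, with $G$ seen as a simplicial
complex. It agrees with the order dimension of the incidence poset of
$G$. Indeed, inserting each edge just above its larger end in every
order of a realizer gives linear extensions whose intersection is this
poset. Conversely, such linear extensions restrict to a realizer on the
vertices.

Consider $k$ linear orders on a finite set. A \emph{box} of a subset
$X$ is the intersection of $X$ with $k$ intervals, one from each order.
Two disjoint subsets $X$ and $Y$ are \emph{separated} if, in each
order, one of them lies entirely below the other. Then $S(x,y)$ is the
same for all $x\in X$ and $y\in Y$. The next lemma is the moving knife
argument of fair division~\cite{DS}.

\begin{lemma}\label{lem:sep}
For any pairwise disjoint non-empty subsets $X_1,\ldots,X_m$, there are
pairwise separated sets $W_1,\ldots,W_m$ such that each $W_j$ is a box
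of $X_j$ with $|W_j|\ge |X_j|/m^k$.
\end{lemma}
\begin{proof}
We can treat the orders one after the other, so assume that $k=1$. We
proceed by induction on $m$, the case $m=1$ being clear. Let $x_j$ be
the $\lceil |X_j|/m\rceil$-th smallest element of $X_j$, and say that
$x_1$ is the smallest of $x_1,\ldots,x_m$. Let $W_1$ consist of the
elements of $X_1$ up to $x_1$. For $j>1$, more than $(1-1/m)|X_j|$
elements of $X_j$ lie above $x_1$. Applied to these $m-1$ sets of
elements, the induction hypothesis gives boxes $W_j$ of size at least
$|X_j|/m$.\hfill\qed
\end{proof}

\section{Types}\label{sec:types}

Fix $k\ge 4$. A \emph{cut} is a pair $\{A,\overline{A}\}$ with
$A\subseteq[k]$. A \emph{type} is a maximal intersecting family of
subsets of $[k]$. Types are closed under taking supersets. If $A$
cannot be added to an intersecting family, then $A$ is empty or
$\overline{A}$ contains a member of the family, and so $\overline{A}$
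can be added. Hence the types are the intersecting families that
contain exactly one set from each cut. We denote their number by
$\lambda=\lambda(k)$. For example $\lambda(4)=12$ and $\lambda(5)=81$.

A \emph{domino} is a set of two types that differ on exactly one cut,
and this cut is its \emph{direction}. Two distinct dominoes with the
same direction are disjoint. We regard the dominoes as the edges of a
graph on the types. This graph is bipartite, according to the parity of
the number of cuts on which a type differs from a fixed one. For a
family $\mathcal{F}$, let $\cell{\mathcal{F}}$ be the set of types
containing $\mathcal{F}$.

\begin{lemma}\label{lem:cell}
If $\mathcal{F}$ is intersecting, then $\cell{\mathcal{F}}$ is
non-empty and connected. If moreover $\mathcal{F}\cup\{A\}$ and
$\mathcal{F}\cup\{\overline{A}\}$ are both intersecting, then
$\cell{\mathcal{F}}$ contains a domino with direction
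$\{A,\overline{A}\}$.
\end{lemma}
\begin{proof}
Every intersecting family extends to a type. Let $M$ and $M'$ be
distinct types of $\cell{\mathcal{F}}$, and let $B$ be an
inclusion-minimal member of $M\setminus M'$. Note that $B\neq[k]$ and
$B\notin\mathcal{F}$. No proper subset of $B$ is in $M$, since it would
be in $M'$ by minimality, forcing $B\in M'$. So $\overline{B}$ meets
every member of $M$ other than $B$. Replacing $B$ with $\overline{B}$
thus yields a neighbor of $M$ in $\cell{\mathcal{F}}$ that differs from
$M'$ on fewer cuts. This proves connectivity. For the last statement,
follow a path in $\cell{\mathcal{F}}$ from a type containing $A$ to a
type containing $\overline{A}$.\hfill\qed
\end{proof}

The following lemma is the argument of Ho\c{s}ten and Morris in our
notation. We recall its short proof.

\begin{lemma}[\cite{HM}]\label{lem:HM}
\begin{itemize}
\item[(a)] If $\dimdm(K_m)\le k$, then $m\le\lambda$.
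\item[(b)] For any enumeration of the cuts, there are $k$ linear orders
on the types such that $S(M,M')$ is the member of $M$ in the first cut
on which $M$ and $M'$ differ.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), by ($*$) we can give each vertex $w$ a type containing all the
sets $S(w,x)$. Distinct vertices $w,x$ get distinct types, because
$S(w,x)$ and $S(x,w)$ are disjoint.

For (b), fix $i\in[k]$ and encode each type $M$ by a binary word with
one letter per cut. The letter is $1$ if the member of $M$ in this cut
contains $i$. Two words differ exactly at the cuts on which the types
differ, so it suffices to let $<_i$ be the lexicographic order of these
words.\hfill\qed
\end{proof}

Suppose that a set is divided into parts indexed by distinct types, and
that each part carries $k$ linear orders. We extend them to $k$ linear
orders on the whole set by comparing elements of different parts as
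their types are compared in Lemma~\ref{lem:HM}(b). We call this
operation \emph{substitution}.

As a first application, we bound the dimension in terms of the
chromatic number. Such bounds are known~\cite{AFT,S89}, and a similar
count appears in~\cite{FT}. Let $Y=\{3,\ldots,k\}$, and let $c_k$ be
the number of families $\mathcal{X}$ of subsets of $Y$ that are closed
under taking supersets in $Y$ and satisfy $\emptyset\notin\mathcal{X}$
and $Y\in\mathcal{X}$. We have $c_4=4$ and $c_5=18$, and $c_k$ tends to
infinity.

\begin{lemma}\label{lem:color}
Every $c_k$-colorable graph has dimension at most $k$.
\end{lemma}
\begin{proof}
Let $A=\{1,2\}$, so that $Y=\overline{A}$. For $\mathcal{X}$ as above,
let $M_{\mathcal{X}}$ consist of the supersets of $A$, the sets
$\{1\}\cup X$ with $X\in\mathcal{X}$, and the sets $\{2\}\cup
(Y\setminus X)$ with $X\subseteq Y$ and $X\notin\mathcal{X}$. This
family is intersecting and contains a set from each cut, so it is a
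type. All its members other than $A$ meet both $A$ and $\overline{A}$.

Index the color classes by these $c_k$ distinct types. Inside each
class, let $<_1$ and $<_2$ be the same order and let the other orders
be its reverse. Substitute, with the cut $\{A,\overline{A}\}$
enumerated last. If $w$ is in the class of $M_{\mathcal{X}}$, then
$S(w,x)\in M_{\mathcal{X}}\setminus\{A\}$ for $x$ in another class, and
$S(w,x)\in\{A,\overline{A}\}$ for $x$ in the same class. A clique has
at most one vertex in this class, so ($*$) holds.\hfill\qed
\end{proof}

\section{Cover graphs}\label{sec:cover}

A graph is a \emph{cover graph} if it has an acyclic orientation in
which no directed path with two or more arcs has adjacent ends. These
are the undirected Hasse diagrams of posets. In such an orientation,
every cycle has at least two edges in each direction.

Recognizing cover graphs is NP-complete, as shown by
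J.~Ne\v{s}et\v{r}il and V.~R\"odl~\cite{NR} and by
G.~Brightwell~\cite{B93}. We need a version in which the positive
instances have a homomorphism to the cycle $C_5$. Our proof uses
O.~Pretzel's flow differences~\cite{P85}, as Brightwell's does. Its
gadget is a power of $C_5$, in the spirit of~\cite{KO}. Recall that a
hypergraph is \emph{$2$-colorable} if its vertices can be colored with
two colors so that no hyperedge is monochromatic. Deciding this is
NP-complete for $3$-uniform hypergraphs~\cite{L73}.

\begin{lemma}\label{lem:cover}
From a $3$-uniform hypergraph $H$ one can construct in polynomial time
a graph $G$ with the following properties. If $H$ is $2$-colorable,
then $G$ has a homomorphism to $C_5$. If $G$ is a cover graph, then $H$
is $2$-colorable.
\end{lemma}
\begin{proof}
We may assume that every vertex of $H$ lies in a hyperedge. Consider
the vector space over $\mathbb{Z}_5$ with a basis vector $b_x$ for each
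vertex $x$ of $H$. For a hyperedge $h=\{x,y,z\}$, let
$b_h=b_x+b_y+b_z$. Let $G_h$ be the graph on the $125$ vectors spanned
by $b_x,b_y,b_z$, where two vectors are adjacent if they differ by
$\pm b_x$, $\pm b_y$, $\pm b_z$ or $\pm b_h$. The graph $G$ is the
union of the graphs $G_h$.

Given a $2$-coloring of $H$ with colors $+1$ and $-1$, consider the
linear form sending each $b_x$ to the color of $x$. It sends each $b_h$
to $\pm 1$, so it is a homomorphism from $G$ to the cycle on
$\mathbb{Z}_5$.

Conversely, suppose that $G$ is oriented as in the definition of a
cover graph. The \emph{weight} of a walk is its number of forward steps
minus its number of backward steps. Every $4$-cycle has weight $0$ and
every $5$-cycle has weight $\pm1$. For $b=b_x$ or $b=b_h$, let
$\omega(b)\in\{-1,+1\}$ be the weight of the cycle $0,b,2b,3b,4b,0$.

Let $h=\{x,y,z\}$. Consider the closed walk from $0$ made of five steps
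$b_x$, five steps $b_y$, five steps $b_z$ and five steps $-b_h$. Its
weight is $\omega(b_x)+\omega(b_y)+\omega(b_z)-\omega(b_h)$. Any two of
these four step vectors are linearly independent. So exchanging two
different consecutive steps moves the walk across a $4$-cycle, and this
preserves its weight. By such exchanges we obtain the walk that goes
five times around the $4$-cycle $0,b_x,b_x+b_y,b_h,0$, which has weight
$0$. Hence
$$\omega(b_x)+\omega(b_y)+\omega(b_z)=\omega(b_h)=\pm1,$$
and $x\mapsto\omega(b_x)$ is a $2$-coloring of $H$.\hfill\qed
\end{proof}

\section{Graphs of Dushnik-Miller dimension at most $k$}\label{sec:npc}

Fix $k\ge 4$. Let $G$ be a graph with $n$ vertices, and let
$t=2(\lambda n)^k$. The graph $G[t]$ has $t$ copies of each vertex of
$G$, two copies being adjacent if and only if the original vertices
are.

\begin{definition}
The graph $\Gamma_k(G)$ is obtained from $G[t]$ by adding a clique $J$
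of $\lambda-4$ new vertices, each of them adjacent to every vertex of
$G[t]$.
\end{definition}

\begin{lemma}\label{lem:complete}
If $G$ has a homomorphism to $C_5$, then $\dimdm(\Gamma_k(G))\le k$.
\end{lemma}
\begin{proof}
Divide the vertices of $G[t]$ into classes $V_0,\ldots,V_4$ so that
every edge joins some $V_j$ to $V_{j+1}$, with indices modulo $5$.
Define two linear orders $\prec$ and $\prec'$ that are opposite inside
each class and that satisfy
$$V_0\prec V_1\prec V_2\prec V_4\prec V_3
\qquad\text{and}\qquad
V_0\prec' V_4\prec' V_1\prec' V_2\prec' V_3.$$

\begin{claim}
No vertex $w$ of $G[t]$ lies strictly between the ends $x,y$ of an edge
of $G[t]$ in both orders.
\end{claim}
The classes of $x$ and $y$ are consecutive in at least one of the two
lists. So such a vertex $w$ belongs to one of them, say to that of $x$.
These two classes also appear in the same relative position in both
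lists. Thus $y$ is on the same side of $x$ in both orders, while $w$
changes sides. This proves the claim.

On $G[t]$, let $<_1$ be $\prec$, let $<_2$ be $\prec'$, let $<_3$ be
the reverse of $\prec'$, and let $<_4,\ldots,<_k$ be the reverse of
$\prec$. Put $A=\{1,2\}$ and $B=\{1,3\}$. For distinct vertices $w,x$
of $G[t]$, the set $S(w,x)$ is one of $A,\overline{A},B,\overline{B}$.
As $k\ge4$, two of these sets are disjoint only if they are
complementary. Moreover $S(w,x)$ and $S(w,y)$ are complementary only if
$w$ is between $x$ and $y$ in both $\prec$ and $\prec'$. By the claim
we have a realizer of $G[t]$.

Let $M_0$ be the type formed by the sets that contain at least two of
$1,2,3$, and let $\mathcal{N}=M_0\setminus\{A,B\}$. A member of
$\mathcal{N}$ meets $A$ and $B$ and is contained in neither, so it
meets each of $A,\overline{A},B,\overline{B}$. It follows that exactly
four types contain $\mathcal{N}$. Index the vertices of $J$, seen as
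singleton parts, by the other $\lambda-4$ types, and index $G[t]$ by
$M_0$. Substitute, with the cuts $\{A,\overline{A}\}$ and
$\{B,\overline{B}\}$ enumerated last.

Let us check ($*$). If $w\in J$, all the sets $S(w,x)$ belong to the
type of $w$. Now let $w$ be in $G[t]$. The type of any $z\in J$ differs
from $M_0$ on some cut other than the last two, so
$S(w,z)\in\mathcal{N}$. Hence $S(w,z)$ meets every set $S(w,x)$. The
remaining conditions only involve vertices of $G[t]$, and they were
checked above.\hfill\qed
\end{proof}

In the other direction, each vertex of $G$ will occupy a domino, and
the two ends of an edge will use up the four types that $J$ leaves
free. The difficulty is that the types of the vertices of $J$ are not
uniquely determined, so the four free types may change from one edge of
$G$ to another.

\begin{lemma}\label{lem:sound}
If $\dimdm(\Gamma_k(G))\le k$, then $G$ is a cover graph.
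\end{lemma}
\begin{proof}
Consider a realizer of $\Gamma_k(G)$ with $k$ orders. In each order,
$J$ splits the other vertices into at most $\lambda$ intervals. So each
vertex of $G$ has $t/\lambda^k=2n^k$ copies that lie in the same
interval in every order. Applying Lemma~\ref{lem:sep} to these $n$
sets, we select two copies $u',u''$ of each vertex $u$ such that
$S(u',x)=S(u'',x)$ whenever $x$ is in $J$ or is a selected copy of
another vertex. From now on we identify $u$ with $u'$.

Let $\Delta_u$ be the cut $\{S(u',u''),S(u'',u')\}$. If $x$ is in $J$
or is a neighbor of $u$ in $G$, then both sets of $\Delta_u$ meet
$S(u,x)$. This is the realizer condition for the vertex $u'$ and the
edge $u''x$, and for the vertex $u''$ and the edge $u'x$.

For $z\in J$ and for a vertex $u$ of $G$, let
$$Q_z=\cell{\{S(z,y) : y\in J\setminus\{z\}\}}
\qquad\text{and}\qquad
P_u=\cell{\{S(u,y) : y\in J\}}.$$
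By ($*$) and Lemma~\ref{lem:cell}, these sets of types are connected.
The sets $Q_z$ are pairwise disjoint, since $S(z,y)$ and $S(y,z)$ are
complementary.

If $v$ is a neighbor of $u$ in $G$, then $J\cup\{v\}$ is a clique. So
by ($*$) and Lemma~\ref{lem:cell} we can choose a domino
$e(u,v)\subseteq P_u$ with direction $\Delta_u$, both types of which
contain $S(u,v)$. A \emph{state} is a pair $(u,e)$ such that $e=e(u,v)$
for some neighbor $v$ of $u$. Let $G^*$ be the graph on the states with
the following edges.
\begin{itemize}
\item For each edge $uv$ of $G$, we join $(u,e(u,v))$ to $(v,e(v,u))$.
\item We join any two distinct states $(u,e)$ and $(u,f)$ of the same
vertex $u$.
\end{itemize}

\begin{claim}
Let $(u,e)$ and $(v,f)$ be adjacent in $G^*$, possibly with $u=v$. Then
$e\cap f=\emptyset$ and $P_u\cup P_v=e\cup f$. The types outside $e\cup
f$ can be listed as $(M_z)_{z\in J}$, where $M_z$ belongs to $Q_z$ and
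contains both $S(z,u)$ and $S(z,v)$.
\end{claim}
If $u\neq v$, the types of $e$ contain $S(u,v)$ and those of $f$
contain its complement. If $u=v$, then $e$ and $f$ are distinct
dominoes with the same direction. In both cases they are disjoint. For
$z\in J$ the set $(J\setminus\{z\})\cup\{u,v\}$ is a clique, so by
($*$) some type $M_z\in Q_z$ contains $S(z,u)$ and $S(z,v)$. This type
is neither in $P_u$ nor in $P_v$. We thus have $\lambda-4$ distinct
types outside $P_u\cup P_v$, and the four types of $e\cup f$ inside. As
there are only $\lambda$ types, the claim follows.

\begin{claim}
The graph $G^*$ is bipartite.
\end{claim}
Towards a contradiction, consider an odd cycle with states $(u_j,e_j)$,
where $j$ is taken modulo the length of the cycle. By the first claim,
the disjoint union $e_j\cup e_{j+1}$ contains all the types but one of
each $Q_z$, and it contains every type that is in no $Q_z$. A type of
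the latter kind would belong to exactly one of $e_j$ and $e_{j+1}$ for
every $j$, which is impossible on an odd cycle. So there is a $z\in J$
such that $Q_z$ meets $e_0$. We have
$$|e_j\cap Q_z|+|e_{j+1}\cap Q_z|=|Q_z|-1\qquad\text{for every } j.$$
As the cycle is odd, $|e_j\cap Q_z|$ takes a single value
$r\in\{1,2\}$, and $|Q_z|=2r+1$.

Suppose first that $r=2$. Then $Q_z$ has five types and contains every
$e_j$. One side of the bipartition of the types has at most two
elements in $Q_z$. Each $e_j$ contains exactly one of them, and
consecutive dominoes contain different ones. This properly colors an
odd cycle with two colors, a contradiction.

Suppose now that $r=1$. As $Q_z$ is connected, we can write
$Q_z=\{M,M',M''\}$, where $\{M,M'\}$ and $\{M,M''\}$ are dominoes. Let
$X_j$ be the type in $e_j\cap Q_z$, and note that $X_j\neq X_{j+1}$.
Assume that $X_j=M$ and $\{X_{j-1},X_{j+1}\}=\{M',M''\}$ for some $j$.
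Applying the first claim to the two edges of the cycle at $(u_j,e_j)$,
we see that both $M'$ and $M''$ contain $S(z,u_j)$. But $M\in P_{u_j}$
contains the complement of this set. So the distinct dominoes
$\{M,M'\}$ and $\{M,M''\}$ have the same direction, which is impossible
as they intersect. Therefore $X_{j-1}=X_{j+1}$ whenever $X_j=M$.
Replace each such $X_j$ with the one of $M',M''$ that differs from
$X_{j-1}$. This again properly colors an odd cycle with two colors, and
the claim is proved.

\begin{claim}
If $v$ and $w$ are neighbors of $u$ in $G$ with $e(u,v)\neq e(u,w)$,
then $S(v,u)=S(u,w)$.
\end{claim}
Let $e=e(u,v)$ and $f=e(u,w)$. The first claim gives $P_u=e\cup f$ with
$e\cap f=\emptyset$. It also gives $P_u\subseteq e\cup e(v,u)$, so
$e(v,u)=f$. In the same way $e(w,u)=e$. Hence the types of $f$ contain
both $S(v,u)$ and $S(u,w)$, and the types of $e$ contain the
complements of both. As $P_u$ is connected, some type of $f$ and some
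type of $e$ differ on a single cut. Thus $S(v,u)=S(u,w)$.

Now color $G^*$ properly in black and white, and orient each edge $uv$
of $G$ from $u$ to $v$ if the state $(u,e(u,v))$ is black. Each edge
gets exactly one orientation. If $v\to u\to w$, then $(u,e(u,v))$ is
white and $(u,e(u,w))$ is black, so $S(v,u)=S(u,w)$ by the third claim.
Along any directed walk $u_0\to\cdots\to u_p$, the sets
$S(u_j,u_{j+1})$ are therefore all equal. This means that the walk is
strictly monotone in each of the $k$ orders. In particular the
orientation is acyclic. Moreover, if $p\ge2$, then $S(u_1,u_0)$ and
$S(u_1,u_p)$ are complementary, so $u_0u_p$ is not an edge. Hence $G$
is a cover graph.\hfill\qed
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $k\ge4$, it is NP-complete to decide whether a graph
has Dushnik-Miller dimension at most $k$.
\end{theorem}
\begin{proof}
A realizer can be checked in polynomial time, so the problem is in NP.
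Given a $3$-uniform hypergraph $H$, let $G$ be the graph of
Lemma~\ref{lem:cover}. As $k$ is fixed, $\Gamma_k(G)$ can be
constructed in polynomial time. If $H$ is $2$-colorable, then
$\dimdm(\Gamma_k(G))\le k$ by Lemma~\ref{lem:complete}. Conversely, if
$\dimdm(\Gamma_k(G))\le k$, then $G$ is a cover graph by
Lemma~\ref{lem:sound}, and so $H$ is $2$-colorable.\hfill\qed
\end{proof}

\section{$d$-to-$1$ games and approximation}\label{sec:gap}

Fix $d\ge2$. A \emph{$d$-to-$1$ game} has two disjoint finite sets of
variables $U$ and $V$, two finite sets of labels $R$ and $L$, and a
non-empty list of constraints. A constraint $c$ consists of variables
$u_c\in U$ and $v_c\in V$, and of a map $\pi_c:L\to R$ under which each
label has at most $d$ preimages. A \emph{labeling} $\ell$ maps $U$ to
$R$ and $V$ to $L$, and it \emph{satisfies} $c$ if
$\pi_c(\ell(v_c))=\ell(u_c)$. The \emph{value} of the game is the
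largest fraction of constraints satisfied by a labeling. Weights on the
constraints would change nothing in what follows. Khot's $d$-to-$1$
conjecture~\cite{Khot} is the following statement.
\begin{itemize}
\item[$(\mathrm{H}_d)$] For every $\delta>0$ there are label sets $L$
and $R$ for which it is NP-hard to distinguish $d$-to-$1$ games of
value $1$ from those of value at most $\delta$.
\end{itemize}
The preprints~\cite{OAI} and~\cite{FMW} give proofs of $(\mathrm{H}_2)$
and $(\mathrm{H}_4)$, respectively. We only use these statements in the
two corollaries at the end of the section, where they appear as
explicit hypotheses.

We need some standard notions from discrete Fourier analysis. Let
$\Omega^n$ be a finite product set with the uniform probability
measure. Every real function $f$ on $\Omega^n$ has a unique
decomposition $f=\sum_{Z\subseteq[n]}f_Z$, where $f_Z$ depends only on
the coordinates in $Z$ and has mean zero along each of them. The
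components $f_Z$ are orthogonal. For $X\subseteq\Omega^n$ and
$f=\one_X$, the \emph{influence} of the coordinate $i$ up to degree $D$
is
$$I_i^{D}(X)=\sum_{Z\ni i,\ |Z|\le D}\|f_Z\|_2^2 .$$
Its square root is the norm of an orthogonal projection of $\one_X$.
Hence
\begin{equation}\label{eq:inf}
\sum_i I_i^D(X)\le D
\qquad\text{and}\qquad
\Big|\sqrt{I_i^D(X)}-\sqrt{I_i^D(X')}\Big|\le\|\one_X-\one_{X'}\|_2 .
\end{equation}

The next lemma is a direct consequence of Theorem~3.1 in~\cite{DMR}.
That theorem bounds $\langle \one_X,T^{\otimes n}\one_Y\rangle$ from
below, up to an arbitrarily small error, by a positive Gaussian
quantity, provided that $X$ and $Y$ have no common influential
coordinate.

\begin{lemma}[\cite{DMR}]\label{lem:DMR}
Let $T$ be the transition matrix of a symmetric, irreducible and
aperiodic Markov chain on a finite set $\Omega$, and let $\epsilon>0$.
There are $\tau_0>0$ and $D_0$ such that the following holds for every
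$n$. If $X,Y\subseteq\Omega^n$ have measure at least $\epsilon$ and
$\langle \one_X,T^{\otimes n}\one_Y\rangle=0$, then some coordinate $j$
satisfies $I_j^{D_0}(X)\ge\tau_0$ and $I_j^{D_0}(Y)\ge\tau_0$.
\end{lemma}

Let $q=2d$. Given two maps $\pi,\pi':L\to R$, we say that two words
$x,y\in[q]^L$ are \emph{$(\pi,\pi')$-disjoint} if $x_i\neq y_{i'}$
whenever $\pi(i)=\pi'(i')$. The following lemma is implicit
in~\cite{DMR} for $d=2$, and in~\cite{GS} for all $d$.

\begin{lemma}\label{lem:pair}
For every $\epsilon>0$ there are $\tau>0$ and $D$, depending only on
$d$ and $\epsilon$, with the following property. Let $\pi,\pi':L\to R$
be maps under which each label has at most $d$ preimages, and let
$X,Y\subseteq[q]^L$ have measure at least $\epsilon$. If no $x\in X$
and $y\in Y$ are $(\pi,\pi')$-disjoint, then there are $i,i'\in L$ such
that $\pi(i)=\pi'(i')$, $I_i^D(X)\ge\tau$ and $I_{i'}^D(Y)\ge\tau$.
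\end{lemma}
\begin{proof}
Consider the graph on $\Omega=[q]^d$ in which two tuples are adjacent
if no symbol occurs in both. The constant tuples form a clique of size
$q\ge4$, and every tuple has a neighbor in this clique. So the graph is
connected and not bipartite. The permutations of $[q]$ act on it. In an
orbit $O$, all the tuples have the same degree $a_O$ and the same
number $b_O$ of neighbors in $O$, and $b_O>0$ because $q=2d$. Give
weight $1/|\Omega|$ to every edge, and add $(1-a_O/|\Omega|)/b_O$ to
the weight of every edge inside an orbit $O$. These weights form a
symmetric stochastic matrix $T$ whose support is exactly our graph. Let
$\tau_0$ and $D_0$ be given by Lemma~\ref{lem:DMR}, and let
$\tau=\tau_0/d$ and $D=dD_0$.

Choose injections $\iota,\iota':L\to R\times[d]$ whose first components
are $\pi$ and $\pi'$. We identify $\Omega^R$ with $[q]^{R\times[d]}$
and define
$$\widetilde X=\{z\in\Omega^R : z\circ\iota\in X\}
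\qquad\text{and}\qquad
\widetilde Y=\{z\in\Omega^R : z\circ\iota'\in Y\}.$$
These sets have the same measures as $X$ and $Y$. If
$T^{\otimes R}(z,z')>0$, then $z\circ\iota$ and $z'\circ\iota'$ are
$(\pi,\pi')$-disjoint. So $\langle \one_{\widetilde X},T^{\otimes
R}\one_{\widetilde Y}\rangle=0$, and Lemma~\ref{lem:DMR} provides a
coordinate $j\in R$. The component of $\one_{\widetilde X}$ indexed by
a set $Z'\subseteq R$ is obtained by summing the components of $\one_X$
indexed by the sets $Z$ with $\pi(Z)=Z'$. For such sets $|Z|\le d|Z'|$,
and therefore
$$\tau_0\le I_j^{D_0}(\widetilde X)\le\sum_{i\in\pi^{-1}(j)}I_i^{D}(X).$$
Thus $I_i^D(X)\ge\tau$ for some $i\in\pi^{-1}(j)$. The same argument
applies to $Y$ and $\pi'$.\hfill\qed
\end{proof}

A coloring of $[q]^L$ with few colors has few classes, and so few
influential coordinates. With linear orders we have to consider all the
boxes, whose number grows with $|L|$. The next lemma shows that they
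still have few influential coordinates altogether.

\begin{lemma}\label{lem:list}
For all $k$, $D$ and $\tau>0$ there is an integer $s$, independent of
$L$, with the following property. For any $k$ linear orders on $[q]^L$,
at most $s$ coordinates $i\in L$ satisfy $I_i^D(W)\ge\tau$ for some box
$W$ of $[q]^L$.
\end{lemma}
\begin{proof}
Let $N=q^{|L|}$ and $h=\lceil 8k/\tau\rceil$. Cut each order into at
most $h$ consecutive pieces of size at most $\lceil N/h\rceil$. Call a
box \emph{coarse} if it is defined by intervals that are unions of
pieces. There are at most $h^{2k}$ non-empty coarse boxes.

Let $W$ be a box with $I_i^D(W)\ge\tau$. Replace each of its $k$
intervals with the union of the pieces that it meets. Each interval
gains at most $2N/h$ elements. We thus get a coarse box $W'\supseteq W$
with $\|\one_{W'}-\one_W\|_2^2\le 2k/h\le\tau/4$. The second inequality
in~(\ref{eq:inf}) gives $I_i^D(W')\ge\tau/4$. By the first one, a given
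$W'$ has at most $4D/\tau$ such coordinates. So we can take
$s=\lceil 4Dh^{2k}/\tau\rceil$.\hfill\qed
\end{proof}

\begin{theorem}\label{thm:gap}
For all $d\ge2$ and $k\ge4$ there is a $\delta>0$ such that, for any
fixed label sets, one can transform in polynomial time a $d$-to-$1$
game $\Psi$ into a graph $G_\Psi$ with the following properties.
\begin{itemize}
\item[(a)] If $\Psi$ has value $1$, then $G_\Psi$ is $2d$-colorable.
\item[(b)] If $\Psi$ has value at most $\delta$, then
$\dimdm(G_\Psi)>k$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $m=\lambda(k)+1$. Let $\tau$ and $D$ be given by
Lemma~\ref{lem:pair} for $\epsilon=m^{-k}$, let $s$ be given by
Lemma~\ref{lem:list}, and let $\delta=1/(2m^3s^2)$. These constants
depend only on $d$ and $k$.

The vertices of $G_\Psi$ are the triples $(v,a,x)\in
V\times[m]\times[q]^L$. Those with given $v$ and $a$ form the
\emph{block} $B(v,a)$, which we identify with $[q]^L$. For any two
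constraints $c,c'$ with $u_c=u_{c'}$, possibly equal, and any distinct
$a,a'\in[m]$, we join $(v_c,a,x)$ to $(v_{c'},a',y)$ whenever $x$ and
$y$ are $(\pi_c,\pi_{c'})$-disjoint.

If a labeling $\ell$ satisfies every constraint, give $(v,a,x)$ the
color $x_{\ell(v)}\in[q]$. For $c$ and $c'$ as above we have
$\pi_c(\ell(v_c))=\ell(u_c)=\pi_{c'}(\ell(v_{c'}))$, so adjacent
vertices get different colors. This proves (a).

For (b), suppose that $G_\Psi$ has a realizer with $k$ orders. For
$v\in V$, let $\mathcal{L}(v)$ be the set of labels $i\in L$ such that
$I_i^D(W)\ge\tau$ for some box $W$ of some block $B(v,a)$. By
Lemma~\ref{lem:list}, $|\mathcal{L}(v)|\le ms$. For a constraint $c$,
let $R_c=\pi_c(\mathcal{L}(v_c))$.

\begin{claim}
Let $c(1),\ldots,c(m)$ be constraints, not necessarily distinct, that
involve the same variable $u\in U$. Then $R_{c(a)}\cap
R_{c(b)}\neq\emptyset$ for some $a\neq b$.
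\end{claim}
The $m$ blocks $B(v_{c(a)},a)$ are pairwise disjoint. By
Lemma~\ref{lem:sep} they have pairwise separated boxes
$W_1,\ldots,W_m$, each of measure at least $\epsilon$ in its block. The
realizer therefore induces $k$ linear orders on $\{W_1,\ldots,W_m\}$.

Assume that every two of these boxes are joined by an edge of $G_\Psi$.
Given distinct $a,b,b'$, choose $w\in W_a$ and an edge $xy$ with $x\in
W_b$ and $y\in W_{b'}$. Then $S(W_a,W_b)=S(w,x)$ meets
$S(W_a,W_{b'})=S(w,y)$. So the induced orders form a realizer of $K_m$,
which contradicts Lemma~\ref{lem:HM}(a). Hence there are $a\neq b$ with
no edge between $W_a$ and $W_b$. The claim follows from
Lemma~\ref{lem:pair}, applied to these two boxes and to the maps
$\pi_{c(a)}$ and $\pi_{c(b)}$.

Taking the same constraint $m$ times, we see that every $R_c$ is
non-empty. For $u\in U$, choose a maximal collection of pairwise
disjoint sets among the sets $R_c$ with $u_c=u$, and let
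$\mathcal{L}(u)$ be its union. By the claim the collection has fewer
than $m$ members, so $|\mathcal{L}(u)|\le m^2s$. By maximality,
$\mathcal{L}(u_c)$ meets $R_c$ for every constraint $c$.

Now label the variables that occur in a constraint independently, each
with a uniformly random element of its list $\mathcal{L}$. Every
constraint is satisfied with probability at least
$1/(m^3s^2)=2\delta$. So the value of $\Psi$ exceeds $\delta$, which
proves (b).\hfill\qed
\end{proof}

\begin{corollary}\label{cor:gap}
Under $(\mathrm{H}_2)$, for every $k\ge4$ it is NP-hard to distinguish
graphs of Dushnik-Miller dimension at most $4$ from graphs of dimension
greater than $k$. Under $(\mathrm{H}_4)$, the same holds with $5$ in
place of $4$. If $(\mathrm{H}_d)$ holds for some $d$, then
approximating the dimension of graphs within any constant factor is
NP-hard.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:color}, the dimension of $2d$-colorable graphs is
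bounded by a function of $d$. This bound is $4$ for $d=2$, and $5$ for
$d=4$. It remains to apply Theorem~\ref{thm:gap}, in which $k$ is
arbitrary.\hfill\qed
\end{proof}

Through incidence posets, the same gaps hold for the order dimension of
posets of height two. They also carry over to axis parallel boxes in
Euclidean space. The \emph{boxicity} of a graph is the least $r$ such
that it is the intersection graph of such boxes in $\mathbb{R}^r$. A
tiling of $[-1,+1]^r$ with such boxes is a \emph{proper $r$-tiling} if
any two intersecting boxes meet in an $(r-1)$-dimensional box. This is
equivalent to the definition in~\cite{FG}, by Theorem~1 there.

\begin{corollary}\label{cor:boxes}
Under $(\mathrm{H}_2)$, for every $r\ge7$ it is NP-hard to distinguish
\begin{itemize}
\item[(a)] bipartite graphs of boxicity at most $4$ from those of
boxicity greater than $r$;
\item[(b)] subgraphs of intersection graphs of proper $7$-tilings from
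graphs that are not subgraphs of the intersection graph of any proper
$r$-tiling.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), let $G'$ be obtained from a graph $G$ by subdividing every
edge once. It is the comparability graph of the incidence poset of $G$.
For a poset of height two whose comparability graph has boxicity $b$,
the order dimension lies between $b$ and $2b$~\cite{ABC}. So (a)
follows from Corollary~\ref{cor:gap} with $k=2r$.

For (b), we use Theorem~\ref{thm:gap} with $d=2$ and $k=r+1$. By the
main theorem of~\cite{FG}, the intersection graph of a proper
$r$-tiling has dimension at most $r+1$, and so do its subgraphs. It
remains to represent $4$-colorable graphs. Divide $[-1,+1]^7$ into the
four boxes
\begin{align*}
A_1&=\{x_1\le0\}, & A_3&=\{x_1,x_2\ge0,\ x_3\le0\},\\
A_2&=\{x_1\ge0,\ x_2\le0\}, & A_4&=\{x_1,x_2,x_3\ge0\}.
\end{align*}
Slice each $A_j$ into $n$ slabs by hyperplanes orthogonal to the axis
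$3+j$. For $j<j'$, each slab of $A_j$ meets each slab of $A_{j'}$ in a
box that is degenerate only in dimension $j$. Two slabs of $A_j$ are
disjoint or meet in a box that is degenerate only in dimension $3+j$.
So this tiling is proper, and its intersection graph contains every
$4$-colorable graph with $n$ vertices.\hfill\qed
\end{proof}

\section{Conclusion}

The graphs $\Gamma_k(G)$ contain large cliques, and the proof of
Theorem~\ref{thm:main} depends on them. We believe that the hardness
does not.

\begin{conjecture}
For every $k\ge4$, deciding whether a triangle-free graph has
Dushnik-Miller dimension at most $k$ is NP-complete.
\end{conjecture}

Since every graph with $n$ vertices has dimension $O(\log\log n)$, the
dimension is trivially approximable within this factor.
Corollary~\ref{cor:gap} excludes constant factors. Is there a
polynomial time approximation within a factor $o(\log\log n)$?

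Finally, our instances are far from being triangulations, so they do
not decide the characterization of proper tilings conjectured
in~\cite{FG}. What is the complexity of recognizing the complexes
induced by proper $3$-tilings, and can $7$ be replaced with $3$ in
Corollary~\ref{cor:boxes}(b)?

\begin{thebibliography}{99}

\bibitem{ABC}
A. Adiga, D. Bhowmick, and L.S. Chandran,
\newblock Boxicity and poset dimension.
\newblock {\em SIAM J. Discrete Math.} 25(4): 1687--1698, 2011.

\bibitem{AFT}
G. Agnarsson, S. Felsner, and W.T. Trotter,
\newblock The maximum number of edges in a graph of bounded dimension,
with applications to ring theory.
\newblock {\em Discrete Math.} 201: 5--19, 1999.

\bibitem{B93}
G. Brightwell,
\newblock On the complexity of diagram testing.
\newblock {\em Order} 10: 297--303, 1993.

\bibitem{CLN}
P. Chalermsook, B. Laekhanukit, and D. Nanongkai,
\newblock Graph products revisited: tight approximation hardness of
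induced matching, poset dimension and more.
\newblock {\em Proc. of SODA '13}, 1557--1576, 2013.

\bibitem{DMR}
I. Dinur, E. Mossel, and O. Regev,
\newblock Conditional hardness for approximate coloring.
\newblock {\em SIAM J. Comput.} 39(3): 843--873, 2009. Numbering as in
arXiv:cs/0504062.

\bibitem{DS}
L.E. Dubins and E.H. Spanier,
\newblock How to cut a cake fairly.
\newblock {\em Amer. Math. Monthly} 68(1): 1--17, 1961.

\bibitem{FMW}
Y. Fei, D. Minzer, and S. Wang,
\newblock On the hardness of $4$-to-$1$ games with perfect completeness.
\newblock Preprint, arXiv:2610.12378, 2026.

\bibitem{FMP}
S. Felsner, I. Musta\c{t}\u{a}, and M. Pergel,
\newblock The complexity of the partial order dimension problem:
closing the gap.
\newblock {\em SIAM J. Discrete Math.} 31(1): 172--189, 2017.
arXiv:1501.01147.

\bibitem{FT}
S. Felsner and W.T. Trotter,
\newblock Posets and planar graphs.
\newblock {\em J. Graph Theory} 49(4): 273--284, 2005.

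\bibitem{FG}
M.C. Francis and D. Gon\c{c}alves,
\newblock Dushnik-Miller dimension of $d$-dimensional tilings with boxes.
\newblock arXiv:1809.05287, 2018.

\bibitem{GI}
D. Gon\c{c}alves and L. Isenmann,
\newblock Dushnik-Miller dimension of TD-Delaunay complexes.
\newblock arXiv:1803.09576, 2018.

\bibitem{GS}
V. Guruswami and S. Sandeep,
\newblock $d$-to-$1$ hardness of coloring $3$-colorable graphs with
$O(1)$ colors.
\newblock Proc. of ICALP '20, {\em LIPIcs} 168: 62:1--62:12, 2020.

\bibitem{HM}
S. Ho\c{s}ten and W.D. Morris,
\newblock The order dimension of the complete graph.
\newblock {\em Discrete Math.} 201: 133--139, 1999.

\bibitem{Khot}
S. Khot,
\newblock On the power of unique 2-prover 1-round games.
\newblock {\em Proc. of STOC '02}, 767--775, 2002.

\bibitem{KO}
A. Krokhin and J. Opr\v{s}al,
\newblock The complexity of 3-colouring $H$-colourable graphs.
\newblock {\em Proc. of FOCS '19}, 1227--1239, 2019.

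\bibitem{L73}
L. Lov\'asz,
\newblock Coverings and colorings of hypergraphs.
\newblock {\em Proc. of the 4th Southeastern Conference on
Combinatorics, Graph Theory, and Computing}, 3--12, 1973.

\bibitem{NR}
J. Ne\v{s}et\v{r}il and V. R\"odl,
\newblock Complexity of diagrams.
\newblock {\em Order} 3: 321--330, 1987. Corrigendum in {\em Order} 10:
393, 1993.

\bibitem{OAI}
OpenAI,
\newblock Perfect completeness for 2-to-1 games.
\newblock Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{P85}
O. Pretzel,
\newblock On graphs that can be oriented as diagrams of ordered sets.
\newblock {\em Order} 2: 25--40, 1985.

\bibitem{S89}
W. Schnyder,
\newblock Planar graphs and poset dimension.
\newblock {\em Order} 5: 323--343, 1989.

\bibitem{T91}
W.T. Trotter,
\newblock Progress and new directions in dimension theory for finite
partially ordered sets.
\newblock Extremal problems for finite sets (Visegr\'ad, 1991), {\em
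Bolyai Soc. Math. Stud.} 3: 457--477, 1994.

\bibitem{TW}
W.T. Trotter and R. Wang,
\newblock Incidence posets and cover graphs.
\newblock {\em Order} 31: 279--287, 2014.

\bibitem{Y82}
M. Yannakakis,
\newblock The complexity of the partial order dimension problem.
\newblock {\em SIAM J. Algebraic Discrete Methods} 3(3): 351--358, 1982.

\end{thebibliography}

\end{document}
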